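\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of Eigenvalue Absorption in Three--Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gridnev's theorem on three particles in $\mathbb{R}^3$
with non--positive pair potentials in $L^1\cap L^2$: if no pair is bound or has
a zero energy resonance, then bound states whose energies tend to zero do not
spread, and zero is an eigenvalue of the limiting Hamiltonian. We show that all
these bound states lie below one square integrable function. The bound comes
from adding up the zero energy scattering solutions of the three pairs. The
complementary theorem, that a resonant pair excludes a zero energy ground state,
is proved by testing the Schr\"odinger equation against the truncated resonance
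function. This argument does not need the exponential decay of the potential
assumed originally.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Three particles in $\mathbb{R}^3$ with attractive pair interactions are
described in their centre of mass frame by the operator
\begin{equation}\label{ham}
H(\lambda)=H_0-\lambda V,\qquad V=V_{12}+V_{13}+V_{23},
\end{equation}
in $L^2(\mathbb{R}^6)$. Here $H_0=-\Delta$, $\lambda>0$, and $V_{ij}\geq0$
depends only on the relative position of particles $i$ and $j$. When a negative
level reaches zero as $\lambda\to\lambda_{cr}$, its wave function may either
escape to infinity or survive as a bound state of $H(\lambda_{cr})$. For the
ground state of two particles the first alternative holds \cite{klaus}.

Gridnev \cite[Theorem~2]{g1} proved that for three particles the second
alternative holds if no pair is bound or has a zero energy resonance. This is
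the main theorem of \cite{g1} and Theorem~\ref{th:1} below. Its proof in
\cite{g1} combines equations of Faddeev type, Fourier multipliers that balance
their low energy singularities, and an IMS localization. Gridnev also showed
that one resonant pair excludes a zero energy ground state
\cite[Theorem~3]{g1}, by expanding the two--particle resolvent near zero.

The operator method was extended in \cite{g2} to more particles and to
potentials of both signs. A different approach, the simplest we know of in the
literature, is due to Barth, Bitter and Vugalter \cite{bbv}. They prove a Hardy
type inequality for the full Hamiltonian outside a ball, with fine control of
localization errors, and then derive Agmon estimates for the approximating
eigenfunctions. Their short range condition, as recalled in \cite{bb}, is a
pointwise bound $O(|x|^{-2-\nu})$, which the potentials of \cite{g1} need not
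satisfy. Starting from these estimates, Barth and Bitter \cite{bb} proved that
$V\psi\in L^1$ for the threshold ground state $\psi$, and obtained its
asymptotics from the free Green's function.

We go in the opposite direction and prove an $L^1$ bound first. The free Green's
function in $\mathbb{R}^6$ is square integrable at infinity, so it is enough to
dominate the bound states by a constant and by the Newtonian potential of one
integrable density. This density is given by a Neumann series. The series
converges because of a pointwise inequality, (\ref{key}) below, for the function
$1+u_{12}+u_{13}+u_{23}$, where $1+u_{ij}$ is the zero energy scattering
solution of the pair $(ij)$. No Faddeev equations, partition of unity into
clusters or Agmon estimates are needed, and no lemma of \cite{g1,g2,bbv,bb} is
used. We recover both theorems of \cite{g1} in full, but do not treat the
extensions in \cite{g2,bbv}.

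Several ingredients are well known. Green's function majorants were used to
prove absorption for two particles in \cite{garcia}; see also \cite{hjl} for
comparison arguments at threshold. The link between subcriticality and bounded
positive solutions is studied in \cite{simon81,zhao}. Summing a Neumann series
against a bounded supersolution is a variant of Khas'minskii's lemma
\cite{khas}, and rescaled test functions are a standard tool in nonexistence
proofs \cite{mp}. What appears to be new is inequality (\ref{key}) and the use
of these tools for the two theorems.

Sec.~\ref{sec:2} fixes the notation and reduces absorption to a pointwise bound,
which is proved in Sec.~\ref{sec:3}. These two sections contain the whole proof
of the main theorem. Secs.~\ref{sec:4} and \ref{sec:5} deal with a resonant
pair, and Sec.~\ref{sec:6} gives two consequences.

\section{Spreading and Pointwise Bounds}\label{sec:2}

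The letters $a,b$ label particle pairs. To each pair belong Jacobi coordinates
$(x_a,y_a)$, where $x_a\in\mathbb{R}^3$ is proportional to the relative position
in the pair. They are orthonormal coordinates of $\xi\in\mathbb{R}^6$, and
$V_a(\xi)=v_a(x_a)$. For $b\neq a$ one has $x_b=\beta x_a+\gamma y_a$ with
$\gamma\neq0$. Hence
\begin{equation}\label{geom}
|x_b|\to\infty\quad\mbox{if $|\xi|\to\infty$ with $x_a$ fixed.}
\end{equation}
The first two requirements are
\begin{itemize}
\item[R1] $0\leq v_a\in L^1(\mathbb{R}^3)\cap L^2(\mathbb{R}^3)$ for every $a$.
\item[R2] $H(\lambda_n)\psi_n=E_n\psi_n$, where $\psi_n\in D(H_0)$,
$\|\psi_n\|=1$, $0<\lambda_n\to\lambda_{cr}$ and $0>E_n\to0$.
\end{itemize}
After multiplying $V$ by a constant we may assume that $\sup_n\lambda_n=1$. By
Kato's theorem \cite[Theorem~X.16]{reed}, pair potentials in $L^2+L^\infty$ are
$H_0$--bounded with relative bound zero. In particular $H(\lambda)$ is
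self--adjoint on $D(H_0)$.

We write $\chi_R$ for the characteristic function of the closed ball of radius
$R$ about the origin, and $\bar\chi_R=1-\chi_R$. In the terminology of
\cite{g1}, the sequence $\psi_n$ \textbf{does not spread} if
$\limsup_n\|\bar\chi_R\psi_n\|\to0$ as $R\to\infty$, and it \textbf{totally
spreads} if $\|\chi_R\psi_n\|\to0$ for every $R$.

\begin{lemma}\label{lem:1}
Assume R1--2, and let $|\psi_n|\leq\Phi$ for all $n$, where
$\Phi\in L^2(\mathbb{R}^6)$. Then $\psi_n$ does not spread, and a subsequence
converges in norm to some $\psi_{cr}\in D(H_0)$ with
$H(\lambda_{cr})\psi_{cr}=0$.
\end{lemma}
\begin{proof}
We have $\|\bar\chi_R\psi_n\|\leq\|\bar\chi_R\Phi\|\to0$ as $R\to\infty$.
Moreover $\|H_0\psi_n\|$ is bounded, since
$\|H_0\psi_n\|\leq\|V\psi_n\|+|E_n|\leq\frac12\|H_0\psi_n\|+C$. By Rellich's
theorem a subsequence converges in norm to some $\psi_{cr}$. Along this
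subsequence, for every $f\in D(H_0)$,
\[
(H(\lambda_{cr})f,\psi_{cr})=\lim\,(H(\lambda_n)f,\psi_n)
=\lim E_n(f,\psi_n)=0 .
\]
Self--adjointness gives the claim.
\end{proof}

For $\kappa\geq0$ let $G_\kappa$ and $g_\kappa$ be the Green's functions of
$-\Delta+\kappa^2$ in $\mathbb{R}^6$ and $\mathbb{R}^3$. They are positive and
decrease with $\kappa$, and
\[
G_0(\xi)=\frac1{4\pi^3|\xi|^4},\qquad
g_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|}.
\]
The same symbols denote the convolution operators. We apply these to arbitrary
non--negative measurable functions, allowing the value $+\infty$, and interchange
sums and integrals by Tonelli's theorem. Integrating $G_\kappa$ over $y_a$ gives
$g_\kappa$. Thus for a function $h\geq0$ of $x_a$ alone
\begin{equation}\label{marg}
G_\kappa[h(x_a)]=(g_\kappa h)(x_a).
\end{equation}
Finally, $\psi_n=(H_0+\kappa^2-E_n)^{-1}(\lambda_nV+\kappa^2)\psi_n$ implies
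\begin{equation}\label{sub}
|\psi_n|\leq G_\kappa(V+\kappa^2)|\psi_n|\qquad(\kappa\geq0).
\end{equation}

The next lemma is a standard fact about eigenfunctions, cf.\ \cite{simon82}. It
holds whether or not there are resonances.

\begin{lemma}\label{lem:2}
Under R1--2, $M:=\sup_n\|\psi_n\|_\infty<\infty$.
\end{lemma}
\begin{proof}
Let $A=G_\kappa V$. Its norm on $L^2$ equals $\|VG_\kappa\|$, and by
(\ref{marg}) its norm on $L^\infty$ is at most $\|g_\kappa\|_2\sum_a\|v_a\|_2$.
Fix $\kappa$ so large that both are at most $1/2$. By interpolation the same
bound holds on $L^4$. Iterating (\ref{sub}) in $L^2$ gives
$|\psi_n|\leq T|\psi_n|$, where $T=\kappa^2\sum_{j\geq0}A^jG_\kappa$ preserves
positivity. Since $G_\kappa\in L^{4/3}(\mathbb{R}^6)$, Young's inequality shows
that $T$ is bounded from $L^2$ to $L^4$ and from $L^4$ to $L^\infty$. Hence
$|\psi_n|\leq T^2|\psi_n|\leq C\|\psi_n\|$.
\end{proof}

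\section{Three Particles without Pair Resonances}\label{sec:3}

The absence of bound and of resonant pairs is expressed by
\begin{itemize}
\item[R3] There is $\epsilon>0$ such that $H_0-(\lambda_n+\epsilon)V_a\geq0$ for
all $n$ and $a$.
\end{itemize}
The essential spectrum then starts at zero, and the hypotheses of Theorem~2 in
\cite{g1} amount to R1--3.

\begin{theorem}\label{th:1}
Assume R1--3. There is $\Phi\in L^2(\mathbb{R}^6)$ such that $|\psi_n|\leq\Phi$
for all $n$. Consequently $\psi_n$ does not spread, and
$H(\lambda_{cr})\psi_{cr}=0$ for some $\psi_{cr}\in D(H_0)$ with
$\|\psi_{cr}\|=1$.
\end{theorem}

The proof follows two lemmas, the first of which supplies the scattering
solutions of the pairs. We recall two facts in $\mathbb{R}^3$. For
$0\leq v\in L^1\cap L^2$ the operator $L=v^{1/2}g_0v^{1/2}$ is
Hilbert--Schmidt, and the Birman--Schwinger principle \cite{klaus,reed} states
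that for $\mu>0$
\begin{equation}\label{bs}
-\Delta-\mu v\geq0\quad\Longleftrightarrow\quad\mu\|L\|\leq1 .
\end{equation}
Further, $g_0\in L^\infty+L^{8/3}$, so H\"older's inequality gives
\begin{equation}\label{sup}
\|g_0h\|_\infty\leq C\bigl(\|h\|_1+\|h\|_{8/5}\bigr).
\end{equation}
Approximating $h\in L^1\cap L^{8/5}$ by $C_0^\infty$ functions, we see from
(\ref{sup}) that $g_0h$ is continuous and vanishes at infinity.

\begin{lemma}\label{lem:3}
Assume R1 and R3. For every pair there is a continuous function $u_a\geq0$ on
$\mathbb{R}^3$ which vanishes at infinity and satisfies
\begin{equation}\label{scat}
u_a=g_0\bigl[v_a(1+u_a)\bigr].
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $a$. Since $\sup_n\lambda_n=1$ and the spectrum of $-\Delta_y$
starts at zero, R3 gives $-\Delta_x-(1+\epsilon)v\geq0$. So $\|L\|<1$ by
(\ref{bs}), and $f=\sum_{j\geq0}L^jv^{1/2}$ is a non--negative function in
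$L^2$. Put $h=v^{1/2}f$ and $u=g_0h$. Then $f=v^{1/2}+Lf=v^{1/2}(1+u)$. Hence
$h=v(1+u)$, which is (\ref{scat}).

By H\"older's inequality $h=v^{1/2}f\in L^1\cap L^{4/3}$, and by Young's
inequality $u\in L^\infty+L^8$. Therefore $h=v(1+u)\in L^{8/5}$, so $u$ is
continuous and vanishes at infinity.
\end{proof}

The second lemma is the only place where the three--particle geometry enters.

\begin{lemma}\label{lem:4}
Assume R1 and R3. If $R$ is large enough, the operator $S=G_0\bar\chi_RV$ and
the bounded function $w(\xi)=1+\sum_au_a(x_a)$ satisfy
\begin{equation}\label{key}
Sw\leq w-\frac12 .
\end{equation}
Consequently $\sum_{j\geq0}S^j1\leq2w$.
\end{lemma}
\begin{proof}
For $x\in\mathbb{R}^3$ set
\[
\delta_{a,R}(x)=\sup\Bigl\{\,\sum_{b\neq a}u_b(x_b)\;:\;x_a=x,\ |\xi|>R\Bigr\}.
\]
These functions are lower semicontinuous, hence measurable, and uniformly
bounded. By (\ref{geom}) they tend to zero pointwise as $R\to\infty$. By
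dominated convergence $v_a\delta_{a,R}\to0$ in $L^1\cap L^{8/5}$. So by
(\ref{sup}) we have $g_0(v_a\delta_{a,R})\leq1/6$ for all three pairs once $R$
is large. Now
\[
\bar\chi_RV_aw\leq\bigl[v_a(1+u_a)+v_a\delta_{a,R}\bigr](x_a),
\]
and the right--hand side depends on $x_a$ only. Applying $G_0$ and using
(\ref{marg}) and (\ref{scat}) we get
\[
G_0(\bar\chi_RV_aw)\leq u_a(x_a)+\frac16 .
\]
The sum over $a$ is (\ref{key}). Applying $S^j$ to (\ref{key}) gives
$S^j1\leq2(S^jw-S^{j+1}w)$, where $0\leq S^jw\leq w$, and the sum over $j$
telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Fix $R$ as in Lemma~\ref{lem:4}. We take $\kappa=0$ in (\ref{sub}) and use
Lemma~\ref{lem:2} inside the ball:
\[
|\psi_n|\leq MG_0(\chi_RV)+S|\psi_n| .
\]
Iterate this inequality. The remainder $S^j|\psi_n|\leq MS^j1$ tends to zero
pointwise by Lemma~\ref{lem:4}, and therefore
\begin{equation}\label{major}
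|\psi_n|\leq M\sum_{j\geq0}S^jG_0(\chi_RV)=MG_0\rho,
\end{equation}
where $\rho=\sum_{j\geq0}(\bar\chi_RVG_0)^j(\chi_RV)$ does not depend on $n$.
The kernel of $\bar\chi_RVG_0$ is the transpose of the kernel of $S$. Using
Lemma~\ref{lem:4} again,
\begin{equation}\label{mass}
\int\rho\,d\xi=\int\chi_RV\sum_{j\geq0}S^j1\,d\xi
\leq2\int\chi_RVw\,d\xi<\infty .
\end{equation}
In $\mathbb{R}^6$ the function $|\xi|^{-4}$ is integrable inside the unit ball
and square integrable outside it. Hence $G_0\rho=F_1+F_2$, where
$0\leq F_1\in L^1$ and $0\leq F_2\in L^2$. Combining (\ref{major}) with
$|\psi_n|\leq M$ gives
\[
|\psi_n|\leq M\min(1,F_1+F_2)\leq M\bigl(F_1^{1/2}+F_2\bigr)=:\Phi\in L^2 .
\]
The remaining statements follow from Lemma~\ref{lem:1}.
\end{proof}

\section{The Resonance Function of a Particle Pair}\label{sec:4}

We now let the pair $(12)$ be resonant, and write $x,y,v$ for
$x_{12},y_{12},v_{12}$. In place of R1--3 we require
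\begin{itemize}
\item[$\overline{R}$1] $0\leq v\in L^1(\mathbb{R}^3)\cap L^2(\mathbb{R}^3)$.
\item[$\overline{R}$2] The inequality $-\Delta_x-\mu v\geq0$ holds for $\mu=1$
and fails for every $\mu>1$.
\end{itemize}
In \cite{g1} the stronger condition $0\leq v\leq b_1e^{-b_2|x|}$ is imposed
instead of $\overline{R}$1. The following lemma says that in the mean square
sense the resonance function is $O(|x|^{-1})$ and its gradient is $O(|x|^{-2})$.

\begin{lemma}\label{lem:5}
Assume $\overline{R}$1--2. The equation $-\Delta\varphi=v\varphi$ has a solution
$\varphi>0$ in $H^2_{loc}(\mathbb{R}^3)$ such that for all large $R$
\begin{equation}\label{res}
\int_{|x|\leq R}\varphi^2\,dx\leq CR,\qquad
\int_{R\leq|x|\leq2R}|\nabla\varphi|^2\,dx\leq\frac CR .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{bs}), $\|L\|=1$. Since $L$ is compact and has a symmetric non--negative
kernel, $Lf=f$ for some non--zero $f\geq0$ in $L^2$. Put $h=v^{1/2}f$ and
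$\varphi=g_0h$. Then $f=v^{1/2}\varphi$, so $h=v\varphi\neq0$ and $\varphi>0$.
As in Lemma~\ref{lem:3} we get successively $h\in L^1\cap L^{4/3}$,
$\varphi\in L^\infty+L^8$, $h\in L^{8/5}$ and $\varphi\in L^\infty$. Thus
$-\Delta\varphi=v\varphi\in L^2$ and $\varphi\in H^2_{loc}$.

The first bound in (\ref{res}) follows from Minkowski's inequality:
\[
\|\chi_R\varphi\|\leq\|h\|_1\sup_{x'}\|\chi_R\,g_0(\cdot-x')\|
=\|h\|_1\sqrt{R/4\pi}.
\]
For the second take a smooth real $\zeta$ supported in $R/2<|x|<3R$, equal to
one for $R\leq|x|\leq2R$, with $|\nabla\zeta|\leq C/R$. Multiply the equation by
$\zeta^2\varphi$, integrate by parts, and use the H\"older and Sobolev
inequalities:
\[
\|\nabla(\zeta\varphi)\|^2=\int v\zeta^2\varphi^2\,dx+\|\varphi\nabla\zeta\|^2
\leq C\|\bar\chi_{R/2}v\|_{3/2}\|\nabla(\zeta\varphi)\|^2+\frac CR .
\]
For large $R$ the first term on the right is absorbed into the left--hand side.
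\end{proof}

\section{Three Particles with a Resonant Pair}\label{sec:5}

Let $H=H_0-V_{12}-V_{13}-V_{23}$. For the other two pairs we assume
\begin{itemize}
\item[$\overline{R}$3] $0\leq v_{13},v_{23}\in
L^2(\mathbb{R}^3)+L^\infty_\infty(\mathbb{R}^3)$ and $v_{23}\neq0$,
\end{itemize}
where $L^\infty_\infty$ consists of the bounded functions that vanish at
infinity.

\begin{theorem}\label{th:2}
Assume $\overline{R}$1--3 and $H\geq0$. Then zero is not an eigenvalue of $H$.
\end{theorem}
\begin{proof}
Suppose it is. For such potentials an eigenvalue at the bottom of the spectrum
has an eigenfunction $\psi_0$ that is positive almost everywhere
\cite[Sec.~XIII.12]{reed}. Choose $0\leq\eta\in C_0^\infty(\mathbb{R}^3)$ equal
to one for $|x|\leq1$ and to zero for $|x|\geq2$. Put
$\eta_R=\eta(x/R)\eta(y/R)$. Then $\varphi(x)\eta_R\in D(H_0)$, and
\[
e_R:=(H_0-V_{12})(\varphi\eta_R)
=-2\nabla\varphi\cdot\nabla_x\eta_R-\varphi\Delta\eta_R .
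\]
This function vanishes for $|\xi|\leq R$ and is supported in $|x|,|y|\leq2R$.
Since $\nabla_x\eta_R=0$ for $|x|\leq R$, the bounds (\ref{res}) give for large
$R$
\[
\|e_R\|^2\leq CR^3\bigl(R^{-2}\cdot R^{-1}+R^{-4}\cdot R\bigr)=2C .
\]
Taking the scalar product of $H\psi_0=0$ with $\varphi\eta_R$ we find
\[
\int(V_{13}+V_{23})\,\varphi\,\eta_R\,\psi_0\,d\xi=(e_R,\psi_0)
\leq\|e_R\|\,\|\bar\chi_R\psi_0\|\to0\qquad(R\to\infty).
\]
By Fatou's lemma $\int(V_{13}+V_{23})\varphi\psi_0\,d\xi=0$. This is impossible,
because $\varphi\psi_0>0$ and $V_{23}\neq0$.
\end{proof}

\section{Two Consequences}\label{sec:6}

The couplings $\lambda_n$ in Theorem~\ref{th:1} may all be equal. An orthonormal
sequence has no norm convergent subsequence, so Theorem~\ref{th:1} and
Lemma~\ref{lem:1} show that under R1 and R3 negative eigenvalues cannot
accumulate at zero. This is the known absence of the Efimov effect for
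non--resonant pairs \cite{yafaev2}.

Theorem~\ref{th:2} yields totally spreading ground states by the tuning argument
of \cite[Sec.~6]{g1}. Take non--zero potentials $0\leq v_a\in C_0^\infty$ with a
resonant pair $(12)$, and put $H_\Theta=H_0-V_{12}-\Theta(V_{13}+V_{23})$ for
$\Theta\geq0$. Let $\Theta_1$ be the first value at which a second pair becomes
resonant. For $\Theta\leq\Theta_1$ the essential spectrum is $[0,\infty)$, and
$H_{\Theta_1}$ has negative eigenvalues by the Efimov effect \cite{yafaev1}.
Hence $\Theta_0=\max\{\Theta:H_\Theta\geq0\}$ is smaller than $\Theta_1$.

Let $\Theta$ decrease to $\Theta_0$. The ground state energies are negative and
tend to zero. As in Lemma~\ref{lem:1}, the normalized ground states
$\psi_\Theta$ are bounded in $D(H_0)$, and each weak limit point lies in the
kernel of $H_{\Theta_0}$. This kernel is trivial, by Theorem~\ref{th:2} if
$\Theta_0>0$ and because $H_0-V_{12}\geq-\Delta_y$ otherwise. So $\psi_\Theta$
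tends weakly to zero, and Rellich's theorem gives $\|\chi_R\psi_\Theta\|\to0$
for every $R$. Thus a resonant pair forces the weakly bound ground state out of
every bounded region, whereas without resonant pairs it stays below a fixed
square integrable function.

\end{document}
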